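\documentclass[11pt]{article}

\usepackage{amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\T}{\mathtt{T}}
\newcommand{\Op}{\mathtt{O}}
\newcommand{\Cl}{\mathtt{C}}

\begin{document}

\title{Linear-Time Succinct Encodings of Planar Graphs \\ via Depth-First Search}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a simple plane graph $G$ with $n$ vertices, $m$ edges, and $f$
faces. He, Kao, and Lu used canonical orderings to encode $G$ in
$\frac43m-1$ bits when it is triangulated, and in at most
$(2.5+2\log 3)\min\{n,f\}-7$ bits when it is triconnected, with $O(n)$-time
encoding and decoding. We derive both bounds from one short lemma on
depth-first search. Beyond that lemma, the proof needs only planar duality,
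Euler's formula, and the inequality $6^3\le 2^8$. In the triconnected case it
gives $\lceil\frac{17}{3}(\min\{n,f\}-2)\rceil$ bits, and the decoder does
not have to be told $n$ or $f$.
\end{abstract}

\section{Introduction}

A \emph{coding scheme} turns a graph $G$ into a binary string $S$ from which
$G$ can be rebuilt. One wants $S$ to be short and both conversions to be
fast. This paper pursues a third goal, that the scheme be easy to prove
correct. Throughout, $G$ is an unlabeled simple plane graph with $n$
vertices, $m$ edges, and $f$ faces. It is specified by the counterclockwise
order of the edges at each vertex and by its exterior face. Logarithms are
binary, and time is measured on a random-access machine with
$O(\log n)$-bit words.

Tur\'an \cite{Turan} obtained about $4m$ bits by walking around a spanning
tree. Keeler and Westbrook \cite{KW} used depth-first search to reach about
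$3.58m$ bits in general, $3m$ for triconnected graphs, and $1.53m$ for
triangulations. He, Kao, and Lu \cite{HKL} then proved the following two
bounds, each with $O(n)$-time encoding and decoding.
\begin{enumerate}
\item[(A)] For a triangulation with $n\ge4$, $4n-9=\frac43m-1$ bits suffice.
\item[(B)] For a triconnected graph,
$(2.5+2\log3)\min\{n,f\}-7\le(1.25+\log3)m-1$ bits suffice.
\end{enumerate}
Their proofs rest on the existence and linear-time construction of canonical
orderings \cite{FPP,Kant}. The proof of (B) also distinguishes four kinds of
construction steps and chooses between two schemes.

Shorter codes are now known. Chuang et al.\ \cite{CGHKL}, again with
canonical orderings, encode a triconnected graph in
$(\min\{n,f\}+m)\log3+2$ bits. This improves (B) per edge, though it does not
imply (B) when $m$ is near $3n$. The optimal rates, about $1.08m$ bits for
triangulations and $2m$ for triconnected graphs, were reached by Poulalhon
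and Schaeffer \cite{PS} and by Fusy, Poulalhon, and Schaeffer \cite{FPS}
through bijections based on minimal orientations. Separator decompositions
also give optimal rates \cite{Lu}.

The work closest to ours comes from mesh compression. Rossignac's Edgebreaker
\cite{Ros} describes a triangulation with five symbols and about $4n$ bits,
and it has linear-time decoders \cite{RS,IS01}. King and Rossignac \cite{KR}
lowered the count to $3.67n$. King, Rossignac, and Szymczak \cite{KRS} handle
larger faces by splitting them into triangles along the Edgebreaker traversal
and decoding with the gluing algorithm of \cite{RS}. They report a code with
at most 5 bits per vertex for polygon meshes, which is a better rate than
that of (B).

Our contribution is a short self-contained proof of (A) and (B) together; we
claim no new record for code length. We run one depth-first search and write
down a word at each vertex. These words determine the graph, two prefixes
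never occur in them, and a degree sum gives the bit count. No canonical
ordering, orientation, or separator has to be constructed. In contrast to the
route through Edgebreaker, we do not triangulate the faces, track the
boundary of a partly processed mesh, or appeal to a decoder for
triangulations. Our decoder matches parentheses with a stack, and this is the
only step of the lemma that uses planarity. The codes consist of
fixed-length fields, so their analysis has no cases and no amortization.

Several ingredients are borrowed. Recording nontree edges as parentheses
along a depth-first tree is the Lehman--Lenormand code (see \cite{WL,DH}),
and the same device underlies \cite{Turan,KW}. Isenburg and Snoeyink
\cite{IS04} related such codes to mesh compression. Bernardi \cite{Ber} used
depth-first trees that avoid the root edge to count the duals of loopless
triangulations. For a triangulation, our five words are Edgebreaker's five
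symbols read in the dual, at the same cost, so there we offer only the
derivation and not a new code. The tokens of \S\ref{sec:tricon} play the role
of the triangles into which \cite{KRS} splits a face. The choice between a
graph and its dual is taken from \cite{HKL}.

Section~\ref{sec:triang} describes the search and proves (A).
Section~\ref{sec:tricon} proves (B), and a remark there recovers the rate of
5 bits per vertex. Section~\ref{sec:open} lists two questions.

\section{A Depth-First Coding Scheme for Plane Triangulations}
\label{sec:triang}

The search will be reused in \S\ref{sec:tricon}, so we define it for a class
of graphs that covers both applications.

\begin{definition}
A connected plane graph, possibly with parallel edges, is \emph{admissible}
if it has no self-loop, no bridge, and no vertex of degree less than 3.
\end{definition}

Recall that a connected plane graph and its dual are computable from each
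other in linear time. Duality exchanges vertices with faces, degrees with
face lengths, and self-loops with bridges. Suppose that $n\ge4$ and $G$ is
triangulated or triconnected. Then $G$ has no self-loop, no bridge, and no
face of length less than 3, so its dual $G^*$ is admissible.

Let $H$ be an admissible graph with $p$ vertices, $m$ edges, and $q$ faces.
By Euler's formula, we may put
\[
N=m-p=q-2 .
\]
Each edge consists of two \emph{half-edges}, one at each end, which are
\emph{mates} of each other. Fix any half-edge $h_0$ as the \emph{root}, and
let $v_1$ be its vertex. The search is the call $\mathrm{Visit}(v_1,h_0)$ of
the following procedure.

\medskip\noindent
$\mathrm{Visit}(v,h)$: Mark $v$, and call $h$ the \emph{entry} of $v$. Go
through the other half-edges $g$ at $v$ counterclockwise, starting after $h$.
For each $g$, let $g'$ be its mate and let $u$ be the vertex of $g'$.
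\begin{itemize}
\item If $u$ is unmarked, label $g$ with $\T$ (tree) and call
$\mathrm{Visit}(u,g')$.
\item If $u$ is marked and $g'$ has no label, label $g$ with $\Op$ (open).
\item If $u$ is marked and $g'$ has a label, label $g$ with $\Cl$ (close).
\end{itemize}

Entries are never labeled. This is an ordinary depth-first search of $H$
minus the root edge, and it takes $O(m)$ time. Since the root edge is not a
bridge, all vertices get marked, say in the order $v_1,\ldots,v_p$, and the
edges that carry a $\T$ form a spanning tree. The \emph{word} $w(v)$ consists
of the $\deg(v)-1$ labels at $v$ in the order in which they were assigned.
Let $W$ be the list $w(v_1),\ldots,w(v_p)$.

For example, take the wheel with hub $x$ and rim $a,b,c,d$ in
counterclockwise order, rooted at the half of $(x,a)$ at $x$. The vertices
are marked in the order $x,b,a,d,c$, and
\[
W=\T\Cl\Cl,\ \T\Cl,\ \Op\T,\ \Op\T,\ \Op\Op .
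\]

\begin{lemma}\label{lem:search}
The list $W$ has the following properties.
\begin{enumerate}
\item\label{it:count} It contains exactly $N$ letters $\Cl$ and $N+1$ letters
$\Op$.
\item\label{it:prefix} None of its words begins with $\Cl$ or with $\Op\Cl$.
\item\label{it:decode} The graph $H$, with its cyclic orders and its root,
can be rebuilt from $W$ in $O(m)$ time.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement \ref{it:count}. Each of the $p-1$ tree edges carries only a $\T$.
The root edge carries only an $\Op$, on the mate of $h_0$. Each of the other
$m-p=N$ edges receives an $\Op$ on one half and later a $\Cl$ on the other.

Statement \ref{it:prefix}. Suppose that $w(v)$ begins with $\Cl$ or
$\Op\Cl$, and let $g$ be the half-edge with this $\Cl$. No recursive call
occurs between marking $v$ and labeling $g$, so only half-edges at $v$ are
labeled in that period. The mate of $g$ is not at $v$, because $H$ has no
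self-loop. Hence the mate received its label while $v$ was unmarked. That
label is then $\T$, which makes $g$ the entry of $v$. But entries have no
label, a contradiction.

Statement \ref{it:decode}. We replay the search, starting from a vertex with
entry $h_0$. Each new vertex takes the next unused word of $W$ and gets one
half-edge per letter, placed counterclockwise after its entry. We go through
these half-edges in order, and at each $\T$ we attach a new vertex and
process it recursively. This recovers the tree, the cyclic order at every
vertex, and the order in which the labels were assigned. It remains to pair
up the halves of the nontree edges.

To see how they are paired, contract the tree edges of $H$ one by one, in the
order in which they were found. Contracting the edge that leads to $u$
replaces its $\T$ half-edge, in the cyclic order, by the labeled half-edges
at $u$ in the order of $w(u)$. So around the single final vertex we find
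$h_0$, followed by all the $\Op$ and $\Cl$ half-edges in the order of
labeling. Every remaining edge is now a closed curve through this vertex. By
the Jordan curve theorem, the halves of two such edges cannot alternate
around it.

Consequently, if we process the labels in order, the mate of each $\Cl$ is
the most recent $\Op$ that is still unpaired. Indeed, an unpaired $\Op$ lying
strictly between this $\Cl$ and its mate would have its own mate either after
this $\Cl$ or at $h_0$, and the two edges would alternate. Thus a stack finds
all the pairs in $O(m)$ time. The one $\Op$ left on the stack is the mate of
$h_0$.
\end{proof}

Now let $G$ be a plane triangulation with $n\ge4$. Take $H=G^*$, with the
root at the vertex that represents the exterior face of $G$. Then $N=n-2$,
and $W$ consists of $2n-4=2N$ words of length 2. By
Lemma~\ref{lem:search}(\ref{it:count},\ref{it:prefix}), exactly $N$ of them
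are $\T\Cl$, and each of the other $N$ is one of
\[
\T\T,\quad \T\Op,\quad \Op\T,\quad \Op\Op .
\]

The code $S$ is a string $S_1$ followed by a string $S_2$. The string $S_1$
has one bit for each word except the last, telling whether that word is
$\T\Cl$. The string $S_2$ names, in order and with two bits each, the $N$
words different from $\T\Cl$. Hence
\[
|S|=(2N-1)+2N=4n-9 .
\]

The decoder computes $N=(|S|+1)/4$ and separates $S_1$ from $S_2$. The bit
omitted from $S_1$ is determined, because exactly $N$ words are $\T\Cl$. This
gives $W$. Lemma~\ref{lem:search}(\ref{it:decode}) gives $G^*$ with its root,
and dualizing gives $G$ with its exterior face. As $m=3n-6$, we have proved
(A).

\begin{theorem}\label{thm:triang}
Plane triangulations with $n\ge4$ vertices and $m$ edges have a code of
length $4n-9=\frac43m-1$ that can be computed and decoded in $O(n)$ time.
\end{theorem}

\section{A Depth-First Coding Scheme for Triconnected Plane Graphs}
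\label{sec:tricon}

Let $H$ again be any admissible graph. Its words have at least two letters
but may be longer, so we cut them into \emph{tokens}. The first two letters
of a word form one token, and each later letter is a token by itself. The
sequence of tokens determines $W$, since the two-letter tokens show where the
words begin. The number of tokens is
\[
\sum_{v}(\deg(v)-2)=2m-2p=2N .
\]
By Lemma~\ref{lem:search}(\ref{it:prefix}), only two \emph{closing} tokens
and six \emph{plain} tokens are possible:
\[
\underbrace{\T\Cl,\ \ \Cl}_{\text{closing}}\qquad\qquad
\underbrace{\T\T,\ \ \T\Op,\ \ \Op\T,\ \ \Op\Op,\ \ \T,\ \ \Op}_{\text{plain}} .
\]
By Lemma~\ref{lem:search}(\ref{it:count}), the sequence has $N$ closing
tokens, and hence $N$ plain ones. The code consists of three strings.
\begin{itemize}
\item $S_1$ has one bit for each token except the last, telling whether that
token is closing. Its length is $2N-1$.
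\item $S_2$ names the closing tokens in order, with one bit each. Its length
is $N$.
\item $S_3$ names the plain tokens in order. Since $6^3\le2^8$, each group of
three fits into 8 bits. The at most two tokens left over take 3 bits each.
Its length is $\lceil 8N/3\rceil$.
\end{itemize}
The total length is $\lceil17N/3\rceil-1$.

For the wheel of \S\ref{sec:triang}, the tokens are
$\T\Cl,\Cl,\T\Cl,\Op\T,\Op\T,\Op\Op$. If the tokens of each kind are numbered
from 0 in the order displayed above, then $S_1=11100$, $S_2=010$, and
$S_3=01010111$, which is $2\cdot6^2+2\cdot6+3$ in binary.

The total length increases strictly with $N$. So the decoder can find $N$ by
trying $1,2,\ldots$ and can then separate the three strings. It restores the
bit omitted from $S_1$ as before, merges the two lists of tokens according to
$S_1$, and applies Lemma~\ref{lem:search}(\ref{it:decode}). This establishes
the next lemma.

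\begin{lemma}\label{lem:admissible}
Rooted admissible graphs with $q$ faces and $m$ edges have a code of length
$\lceil\frac{17}{3}(q-2)\rceil-1$ that can be computed and decoded in $O(m)$
time.
\end{lemma}

Now let $G$ be triconnected, and put $\mu=\min\{n,f\}$. If $n\ge4$, both $G$
and $G^*$ are admissible, and one of them has $\mu$ faces. We encode that one
by Lemma~\ref{lem:admissible} and prefix one bit to say which it is. The root
records the exterior face of $G$: in $G^*$ we place it at the corresponding
vertex, and in $G$ we choose a half-edge with the exterior face on its left.
The code has $\lceil\frac{17}{3}(\mu-2)\rceil$ bits, and the time is $O(n)$
because $m\le3n-6$. The triangle, which counts as triconnected in \cite{HKL},
is given the empty string; it has $\mu=2$, so the same formula holds.

To compare this length with (B), note that $2^{19}=524288<531441=3^{12}$,
which is equivalent to $\frac{17}{3}<2.5+2\log3$. Also, $\mu\le(m+2)/2$ by
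Euler's formula, and $2.5+2\log3<6$. Therefore
\[
\Bigl\lceil\tfrac{17}{3}(\mu-2)\Bigr\rceil
\;\le\;\tfrac{17}{3}\mu-\tfrac{32}{3}
\;<\;(2.5+2\log3)\mu-7
\;\le\;(1.25+\log3)m-1 ,
\]
and (B) follows.

\begin{theorem}\label{thm:tricon}
Triconnected plane graphs with $n$ vertices, $m$ edges, and $f$ faces have a
code of length
\[
\Bigl\lceil\tfrac{17}{3}(\min\{n,f\}-2)\Bigr\rceil
<(2.5+2\log3)\min\{n,f\}-7\le(1.25+\log3)m-1
\]
that can be computed and decoded in $O(n)$ time. The decoder needs no input
other than the code.
\end{theorem}

\noindent\emph{Remark.} One more observation, which (B) does not need, lowers
the count to $5\min\{n,f\}-9$. The rate of 5 bits per vertex is that of
\cite{KRS}, and saving bits on impossible successions of symbols is the
method of \cite{KR,KRS}. We claim no priority for this variant.

Let $n\ge4$. The encoded graph $H\in\{G,G^*\}$ has no parallel edges, since
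two parallel edges of $G^*$ would give an edge cut of size 2 in $G$. List the
words in the order $w(v_p),\ldots,w(v_1)$ and cut each into tokens as before.
Then a closing token never directly follows a token that ends in $\Op$.
Suppose that one does, and that it lies in $w(v_i)$. If it is $\Cl$, the
$\Op$ is the preceding letter of $w(v_i)$. If it is $\T\Cl$, its $\T$ leads
to $v_{i+1}$, and the $\Op$ is the last letter of $w(v_{i+1})$. In both cases
the search assigns this $\Op$ and this $\Cl$ consecutively, so they are mates
by the proof of Lemma~\ref{lem:search}(\ref{it:decode}). Their edge is then a
self-loop or a second edge between $v_i$ and $v_{i+1}$, which is impossible.

Now write the tokens with the prefix code
\[
\begin{array}{cccccccc}
\T\Cl&\Cl&\Op\T&\Op\Op&\T\T&\T\Op&\T&\Op\\
00&01&100&101&1100&1101&1110&1111 .
\end{array}
\]
After a token that ends in $\Op$, the next codeword must begin with 1, and we
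omit that bit. Start from a charge of 2 bits per closing token and 4 bits per
plain token, or $6N$ in all. An $\Op$ that begins a two-letter token saves
one bit in its own codeword. Every other $\Op$ ends a token and saves one bit
in the next codeword, if there is one. So at least $N$ of the $N+1$ letters
$\Op$ save a bit, and at most $5N$ bits remain. With the bit that chooses
between $G$ and $G^*$, the length is at most $5\mu-9$. Encoding and decoding
still take $O(n)$ time.

\section{Open Problems}\label{sec:open}

The proof of Theorem~\ref{thm:tricon} uses triconnectivity only to exclude
bridges and vertices of degree less than 3. Can a fuller use of it bring a
plain depth-first search close to the optimal $2m$ bits of \cite{FPS}, or to
the $1.08m$ bits of \cite{PS} for triangulations, with a proof of similar
length? Also, our two theorems share one search but turn its output into bits
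differently. It would be pleasant to have one equally simple code whose
length, as a linear function of $n$ and $m$, implies both (A) and (B).

\begin{thebibliography}{99}

\bibitem{Ber}
{\sc O.~Bernardi}, {\em Bijective counting of Kreweras walks and loopless
triangulations}, Journal of Combinatorial Theory, Series A, 114 (2007),
pp.~931--956.

\bibitem{CGHKL}
{\sc R.~C.-N. Chuang, A.~Garg, X.~He, M.-Y. Kao, and H.-I. Lu}, {\em Compact
encodings of planar graphs via canonical orderings and multiple parentheses},
in Proceedings of the 25th International Colloquium on Automata, Languages,
and Programming, 1998, pp.~118--129; arXiv:cs/0102005.

\bibitem{FPP}
{\sc H.~de~Fraysseix, J.~Pach, and R.~Pollack}, {\em How to draw a planar
graph on a grid}, Combinatorica, 10 (1990), pp.~41--51.

\bibitem{DH}
{\sc E.~Duchi and C.~Henriet}, {\em A bijection between rooted planar maps
and generalized fighting fish}, arXiv:2210.16635, 2022.

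\bibitem{FPS}
{\sc \'E.~Fusy, D.~Poulalhon, and G.~Schaeffer}, {\em Dissections,
orientations, and trees, with applications to optimal mesh encoding and to
random sampling}, ACM Transactions on Algorithms, 4 (2008); arXiv:0810.2608.

\bibitem{HKL}
{\sc X.~He, M.-Y. Kao, and H.-I. Lu}, {\em Linear-time succinct encodings of
planar graphs via canonical orderings}, SIAM Journal on Discrete Mathematics,
12 (1999), pp.~317--325; arXiv:cs/0101033.

\bibitem{IS01}
{\sc M.~Isenburg and J.~Snoeyink}, {\em Spirale Reversi: Reverse decoding of
the Edgebreaker encoding}, Computational Geometry, 20 (2001), pp.~39--52.

\bibitem{IS04}
{\sc M.~Isenburg and J.~Snoeyink}, {\em Graph coding and connectivity
compression}, manuscript, 2004.

\bibitem{Kant}
{\sc G.~Kant}, {\em Drawing planar graphs using the canonical ordering},
Algorithmica, 16 (1996), pp.~4--32.

\bibitem{KW}
{\sc K.~Keeler and J.~Westbrook}, {\em Short encodings of planar graphs and
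maps}, Discrete Applied Mathematics, 58 (1995), pp.~239--252.

\bibitem{KR}
{\sc D.~King and J.~Rossignac}, {\em Guaranteed 3.67v bit encoding of planar
triangle graphs}, in Proceedings of the 11th Canadian Conference on
Computational Geometry, 1999.

\bibitem{KRS}
{\sc D.~King, J.~Rossignac, and A.~Szymczak}, {\em Connectivity compression
for irregular quadrilateral meshes}, GVU Technical Report 99-36, Georgia
Institute of Technology, 1999; arXiv:cs/0005005.

\bibitem{Lu}
{\sc H.-I. Lu}, {\em Linear-time compression of bounded-genus graphs into
information-theoretically optimal number of bits}, SIAM Journal on Computing,
43 (2014), pp.~477--496.

\bibitem{PS}
{\sc D.~Poulalhon and G.~Schaeffer}, {\em Optimal coding and sampling of
triangulations}, Algorithmica, 46 (2006), pp.~505--527.

\bibitem{Ros}
{\sc J.~Rossignac}, {\em Edgebreaker: Connectivity compression for triangle
meshes}, IEEE Transactions on Visualization and Computer Graphics, 5 (1999),
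pp.~47--61.

\bibitem{RS}
{\sc J.~Rossignac and A.~Szymczak}, {\em Wrap\&Zip decompression of the
connectivity of triangle meshes compressed with Edgebreaker}, Computational
Geometry, 14 (1999), pp.~119--135.

\bibitem{Turan}
{\sc G.~Tur\'an}, {\em On the succinct representation of graphs}, Discrete
Applied Mathematics, 8 (1984), pp.~289--294.

\bibitem{WL}
{\sc T.~R.~S. Walsh and A.~B. Lehman}, {\em Counting rooted maps by genus
II}, Journal of Combinatorial Theory, Series B, 13 (1972), pp.~122--141.

\end{thebibliography}

\end{document}
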